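\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,esint,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of homogenisation in randomly perforated domains]{A short proof of the homogenisation theorem for nonlinear Dirichlet problems in randomly perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

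\begin{abstract}
We give a short proof of a theorem of Scardia, Zemas, and Zeppieri, which identifies the almost sure $\Gamma$-limit of vectorial, nonconvex energies with $q$-growth, $1<q<n$, in a domain perforated by small random balls. The balls may cluster, and their radii are only required to have a finite $(n-q)$-moment. We split the energy according to the size of its density: the part below a fixed level yields the bulk term of the limit, and the excess yields the capacitary term. No joining lemma is needed, and in the lower bound the given sequence is never modified. The probabilistic part of the proof reduces to a variance estimate for counting variables.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the asymptotics, as $\eps\to0^+$, of the Dirichlet problems associated with the energies
\begin{equation}\label{intro:energy}
\int_{D\setminus H_\eps}f(\nabla u)\dx,\qquad u\colon D\to\R^m,\quad u=0\ \text{ on }H_\eps\cup\partial D\,.
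\end{equation}
Here $D\subset\R^n$ is open and bounded, and $f$ has growth of order $q\in(1,n)$. The set $H_\eps$ is a union of balls with centres $\eps x_i$ and radii $\eps^{n/(n-q)}\rho_i$, where $(x_i,\rho_i)_i$ is a marked point process.

\medskip

It has been known since the work of Marchenko and Khruslov \cite{MK} and of Cioranescu and Murat \cite{CM} that holes of critical size produce a zero-order term in the limit. For periodic holes and general vectorial integrands this term was computed by Ansini and Braides \cite{AB}. For the Poisson equation, Giunti, H\"ofer, and Vel\'azquez \cite{GHV} allowed random holes which overlap, asking only that their expected capacity be finite. Scardia, Zemas, and Zeppieri \cite{SZZ} combined the two settings. They proved that, along a sequence and almost surely, the energies \eqref{intro:energy} $\Gamma$-converge to
\[
\int_DQf(\nabla u)\dx+\lambda\int_D\varphi(u)\dx\,,
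\]
where $Qf$ is the quasiconvex envelope of $f$, $\lambda$ is the intensity of the centres, and $\varphi$ is an averaged nonlinear capacity.

The proof in \cite{SZZ} follows the scheme of \cite{AB}. A sequence with bounded energy is first truncated, and then made constant on a sphere around each well-separated hole by means of a \emph{joining lemma}. This leads to several families of auxiliary capacities, to a law of large numbers for space-dependent marks, and to a hierarchy of classes of holes. Parts of the scheme have since been streamlined for related problems: see Ba\c{s}tu\u{g} \cite{Bas} for the Neumann sieve, Sato \cite{Sato} for the Poisson equation, Deangelis, Focardi, and Zeppieri \cite{DFZ} for fractional obstacle problems, and Garroni, Zemas, and Zeppieri \cite{GZZ} for phase transitions. These papers do not treat quasiconvex energies, and the closest of them, \cite{DFZ}, still relies on a joining lemma.

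\medskip

Our aim is to prove the full theorem of \cite{SZZ}, restated as Theorem \ref{main_thm} below, by a more direct route. The starting point is the identity
\begin{equation}\label{intro:split}
Qf=Qf\wedge T+(Qf-T)^+\,,
\end{equation}
where $T>0$ is a constant, sent to infinity at the very end. The first summand suffices to recover the bulk term, by the classical lower semicontinuity theorem. The second summand is nonnegative, and it has the same blow-up as $Qf$ at the scale of the holes, where gradients are of order $\eps^{-n/(n-q)}$. Thus the two terms of the limit are obtained from two different integrands, and there is no need to separate them in space.

It remains to bound the second summand from below in a ball around one hole. We do this in terms of the \emph{mean value} of the function in that ball. Since the Sobolev--Poincar\'e inequality is scale invariant, the mean value becomes the value at infinity after blow-up, so no boundary condition has to be enforced. For the upper bound we may take $u$ smooth; we then add one profile for each good hole and use one cut-off for all the other holes. Randomness enters only through two properties: the empirical measures of the holes converge, and few centres have a very close neighbour.

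Several ingredients come from earlier work. Separating oscillations from concentrations is a classical idea \cite{FMP}, and Lemma \ref{l:lsc} is a form of the biting lower semicontinuity of Ball and Zhang \cite{BZ}. Capacitary lower bounds under a condition on the mean value appear, for phase-field energies, in \cite[Lemma 6.2]{GZZ}, which follows Garroni and M\"uller \cite{GM}. The distinction between good and bad holes, the volume count in Lemma \ref{l:good}, and the cut-off around the bad holes originate in \cite{GHV}; we select the good holes with a single deterministic parameter, as in \cite{DFZ}. Empirical measures are used in a similar way in \cite{Foc,DFZ}, and the cube-by-cube covariance estimate is standard (cf.\ \cite{GHV,SZZ}). What we add is the use of \eqref{intro:split} and the resulting organisation of the proof. No result from the literature on perforated domains is used in it.

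\medskip

Section \ref{s:setting} contains the assumptions and the classical facts we quote, and Section \ref{s:main} the statement of the theorem. In Section \ref{s:det} we study a single hole, and in Section \ref{s:stoch} the distribution of the holes. Section \ref{s:discrete} deals with the Riemann sums for the capacitary term. The two $\Gamma$-convergence inequalities are proved in Section \ref{s:proof}.

\section{Notation and setup}\label{s:setting}

\subsection{Notation}
We fix $n,m\in\N$, $1<q<n$, and a bounded open set $D\subset\R^n$, and we set $q^*:=nq/(n-q)$. We write $|A|$ for the Lebesgue measure of $A$, $B_r(x)$ for open balls, $B_r:=B_r(0)$, and
\[
Q_r(x):=x+r[-\tfrac12,\tfrac12)^n,\qquad Q(x):=Q_1(x),\qquad Q:=Q(0)\,.
\]
Moreover $a\wedge b:=\min\{a,b\}$ and $a^+:=\max\{a,0\}$. We fix a function $\chi\in C_c^\infty(B_2;[0,1])$ equal to $1$ in a neighbourhood of $\overline B_1$, and set $\chi_r:=\chi(\cdot/r)$. Expectation on the probability space $(\Omega,\mathcal T,\PP)$ is denoted by $\langle\cdot\rangle$. Constants $C$ may change from line to line, but never depend on $\eps$ or $j$.

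\subsection{Assumptions on the marked point process}
Let $\Phi=\{x_i\}_i$ be a random locally finite subset of $\R^n$, with nonnegative marks $\mathcal R=(\rho_i)_i$. For a Borel set $A$ let $N(A):=\#(\Phi\cap A)$, and let $\mathcal T(A)$ be the $\sigma$-algebra generated by the restriction of $\Phi$ to $A$. The following are the hypotheses of \cite{SZZ}.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} The law of $\Phi$ is translation invariant.
\item\label{H2} $\langle N(Q)^2\rangle<+\infty$. We set $\lambda:=\langle N(Q)\rangle$.
\item\label{H3} There are $C>0$ and $\gamma>n$ such that
\[
|\langle Y_1Y_2\rangle-\langle Y_1\rangle\langle Y_2\rangle|\le\frac{C\,\langle Y_1^2\rangle^{1/2}\langle Y_2^2\rangle^{1/2}}{1+(|x|-\diam A)^\gamma}
\]
whenever $|x|>\diam A$, $Y_1$ is $\mathcal T(A)$-measurable, and $Y_2$ is $\mathcal T(x+A)$-measurable.
\item\label{H4} The one-point mark distribution has a density $h$, independent of the point, with $\int_0^\infty\rho^{n-q}h(\rho)\dd\rho<+\infty$. The two-point mark distribution at $x,x'$ has density $h(\rho)h(\rho')+K(|x-x'|,\rho,\rho')$, where $K(r,\cdot,\cdot)$ has integral zero and, for some $s>n-q$,
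\[
|K(r,\rho,\rho')|\le\frac{C}{(1+r^\gamma)(1+\rho^s)(1+(\rho')^s)}\,.
\]
\end{enumerate}
The mark distributions enter only through two identities, which follow from their definition. First, for every Borel function $\psi\ge0$,
\begin{equation}\label{one-point}
\Big\langle\sum_i\psi(x_i,\rho_i)\Big\rangle=\lambda\int_{\R^n}\int_0^\infty\psi(x,\rho)h(\rho)\dd\rho\dx\,.
\end{equation}
In particular, almost surely all marks are positive. Second, if $A\subset\R^n$ and $J\subset(0,\infty)$ are bounded Borel sets and $S:=\#\{i\colon x_i\in A,\ \rho_i\in J\}$, then
\begin{equation}\label{two-point}
\langle S(S-1)\rangle=\Big\langle\sum_{x_i\neq x_k\in A}\int_{J\times J}\big(h(\rho)h(\rho')+K(|x_i-x_k|,\rho,\rho')\big)\dd\rho\dd\rho'\Big\rangle\,.
\end{equation}
Both hold whether one conditions on one or two points of $\Phi$, or on all of $\Phi$.

\subsection{The integrand}
Let $f\colon\R^{m\times n}\to\R$ be a Borel function with $f(0)=0$ and
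\begin{equation}\label{growth_f}
c_1(|\xi|^q-1)\le f(\xi)\le c_2(|\xi|^q+1)\qquad\forall\,\xi\in\R^{m\times n}\,,
\end{equation}
where $0<c_1<c_2$, and let $Qf$ be its quasiconvex envelope. We quote three classical facts, in which $U\subset\R^n$ is any bounded open set.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The function $Qf$ is quasiconvex, $Qf\le f$, it satisfies \eqref{growth_f}, and
\[
|Qf(\xi)-Qf(\xi')|\le C(1+|\xi|^{q-1}+|\xi'|^{q-1})|\xi-\xi'|
\]
(see \cite[Theorem 6.9 and Proposition 2.32]{Dac}).
\item\label{F2} If $W$ is continuous and quasiconvex, $0\le W(\xi)\le C(1+|\xi|^q)$, and $A\subset U$ is measurable, then $v\mapsto\int_AW(\nabla v)\dx$ is sequentially weakly lower semicontinuous in $W^{1,q}(U;\R^m)$. This is the theorem of Acerbi and Fusco \cite[Theorem II.4]{AF} for the Carath\'eodory integrand $\mathbf 1_A(x)W(\xi)$.
\item\label{F3} For every $v\in W^{1,q}(U;\R^m)$ there are $v_k\in v+W^{1,q}_0(U;\R^m)$ with $v_k\to v$ in $L^q(U;\R^m)$ and $\int_Uf(\nabla v_k)\dx\to\int_UQf(\nabla v)\dx$ (see \cite[Theorem 9.1]{Dac}).
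\end{enumerate}

\section{Statement of the main result}\label{s:main}

For $\eps\in(0,1]$ and $\omega\in\Omega$ set
\[
\alpha_\eps:=\eps^{n/(n-q)},\qquad H_\eps^\omega:=\bigcup_{x_i\in\Phi\cap\eps^{-1}D}\overline B_{\alpha_\eps\rho_i}(\eps x_i)\,,
\]
and define, for $u\in L^1(D;\R^m)$,
\[
\F_\eps^\omega(u):=\begin{cases}\displaystyle\int_{D\setminus H_\eps^\omega}f(\nabla u)\dx&\text{if }u\in W_0^{1,q}(D;\R^m)\text{ and }u=0\text{ in }H_\eps^\omega\cap D\,,\\
+\infty&\text{otherwise.}\end{cases}
\]
Given $\eps_j\searrow0$, we write $\alpha_j:=\alpha_{\eps_j}$ and $g_j(\xi):=\alpha_j^q\,Qf(\xi/\alpha_j)$. By \ref{F1},
\begin{equation}\label{growth_gj}
c_1(|\xi|^q-\alpha_j^q)\le g_j(\xi)\le c_2(|\xi|^q+\alpha_j^q)\,,
\end{equation}
and the $g_j$ are locally equi-Lipschitz. Hence, after passing to a subsequence,
\begin{equation}\label{gj_to_g}
g_j\to g\quad\text{locally uniformly in }\R^{m\times n}\,.
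\end{equation}
The limit $g$ is quasiconvex and satisfies
\begin{equation}\label{growth_g}
c_1|\xi|^q\le g(\xi)\le c_2|\xi|^q,\qquad|g(\xi)-g(\xi')|\le C(|\xi|^{q-1}+|\xi'|^{q-1})|\xi-\xi'|\,.
\end{equation}
For $z\in\R^m$ and $\rho>0$, the capacity density and its average are
\begin{gather}
\varphi_\rho(z):=\inf\Big\{\int_{\R^n}g(\nabla\zeta)\dx\colon\zeta-z\in W_0^{1,q}(\R^n;\R^m),\ \zeta=0\text{ on }\overline B_\rho\Big\}\,,\label{def:phi}\\
\varphi(z):=\int_0^\infty\varphi_\rho(z)h(\rho)\dd\rho\,.\nonumber
\end{gather}

\begin{theorem}[Scardia, Zemas, and Zeppieri]\label{main_thm}
Assume \ref{H1}--\ref{H4}. Every sequence $\eps_j\searrow0$ has a deterministic subsequence (not relabelled) along which \eqref{gj_to_g} holds and, for $\PP$-a.e.\ $\omega\in\Omega$, the functionals $\F^\omega_{\eps_j}$ $\Gamma$-converge in $L^1(D;\R^m)$ to
\[
\F_0(u):=\begin{cases}\displaystyle\int_DQf(\nabla u)\dx+\langle N(Q)\rangle\int_D\varphi(u)\dx&\text{if }u\in W_0^{1,q}(D;\R^m)\,,\\
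+\infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

In \cite{SZZ} the set $D$ is also assumed to be Lipschitz and star-shaped; we do not need this. From now on $(\eps_j)$ is a sequence for which \eqref{gj_to_g} holds.

\section{Deterministic building blocks}\label{s:det}

We first show that the class of competitors in \eqref{def:phi} can be both enlarged and reduced. Let
\[
\mathcal A(z,\rho):=\big\{\zeta\in W^{1,q}_{\rm loc}(\R^n;\R^m)\colon\nabla\zeta\in L^q(\R^n),\ \zeta-z\in L^{q^*}(\R^n),\ \zeta=0\text{ a.e.\ in }B_\rho\big\}\,.
\]

\begin{lemma}\label{l:phi}
\begin{enumerate}[label=\rm(\roman*)]
\item The infimum \eqref{def:phi} does not change if it is taken over $\mathcal A(z,\rho)$, or over the functions $\zeta\in z+C_c^\infty(\R^n;\R^m)$ which vanish in a neighbourhood of $\overline B_\rho$.
\item The map $(z,\rho)\mapsto\varphi_\rho(z)$ is continuous on $\R^m\times(0,\infty)$, and $0\le\varphi_\rho(z)\le C|z|^q\rho^{n-q}$.
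\end{enumerate}
\end{lemma}

\begin{proof}
(i) The class in \eqref{def:phi} lies between the other two. By \eqref{growth_g} it is therefore enough to approximate any $\zeta\in\mathcal A(z,\rho)$ by elements of the smallest class, with convergence of the gradients in $L^q$. First replace $\zeta$ by $z+\chi_R(\zeta-z)$. The gradients converge as $R\to\infty$, because
\[
\|(\zeta-z)\otimes\nabla\chi_R\|_{L^q}\le\|\nabla\chi\|_{L^n}\|\zeta-z\|_{L^{q^*}(\R^n\setminus B_R)}\to0\,.
\]
Then dilate by a factor slightly larger than $1$, and mollify.

(ii) The upper bound follows by testing with $(1-\chi_\rho)z$. The substitution $\zeta\mapsto\rho\,\zeta(\cdot/\rho)$ gives $\varphi_\rho(z)=\rho^n\varphi_1(z/\rho)$, so we only need the continuity of $\varphi_1$. Let $|z|,|z'|\le R$, and let $\zeta\in\mathcal A(z,1)$ have energy at most $\varphi_1(z)+1$, so that $\|\nabla\zeta\|_{L^q}\le C_R$. The function $\zeta+(1-\chi)(z'-z)$ belongs to $\mathcal A(z',1)$. By \eqref{growth_g} and H\"older's inequality, its energy exceeds that of $\zeta$ by at most $C_R|z-z'|$. Hence $\varphi_1$ is locally Lipschitz.
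\end{proof}

The next lemma says that large values of the integrand play no role in lower semicontinuity. We use it twice, for $Qf$ and for $g$.

\begin{lemma}\label{l:lsc}
Let $W$ be continuous, quasiconvex, and bounded below, with $W(\xi)\le C(1+|\xi|^q)$. If $U$ is bounded and open and $v_j\rightharpoonup v$ in $W^{1,q}(U;\R^m)$, then
\[
\int_UW(\nabla v)\dx\le\sup_{T>0}\,\liminf_{j\to\infty}\int_UW(\nabla v_j)\wedge T\dx\,.
\]
\end{lemma}

\begin{proof}
Adding a constant, we may assume $W\ge0$. Call $\ell$ the right-hand side, which is finite, and choose $j_1<j_2<\dots$ with $\int_UW(\nabla v_{j_k})\wedge2^k\dx\le\ell+1/k$. The set $E_k:=\{W(\nabla v_{j_k})>2^k\}$ has measure at most $(\ell+1)2^{-k}$. Hence the sets $A_l:=U\setminus\bigcup_{k\ge l}E_k$ increase to $U$, up to a null set. For $k\ge l$ we have $W(\nabla v_{j_k})\le2^k$ on $A_l$, so \ref{F2} gives
\[
\int_{A_l}W(\nabla v)\dx\le\liminf_{k\to\infty}\int_{A_l}W(\nabla v_{j_k})\dx\le\ell\,.
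\]
We conclude by letting $l\to\infty$.
\end{proof}

We now estimate the cost of one hole, from below and from above. Since $\alpha_j^{n-q}=\eps_j^n$, for any integrand $W$ the blow-up $\zeta(x):=v(y+\alpha_jx)$ satisfies
\begin{equation}\label{blow-up}
\eps_j^{-n}\int_{B_{\alpha_jR}(y)}W(\nabla v)\dx=\int_{B_R}\alpha_j^q\,W(\nabla\zeta/\alpha_j)\dx\,.
\end{equation}

\begin{lemma}[One hole, lower bound]\label{l:lower}
Let $\delta,T,\eta>0$, and let $\psi\in C_c(\R^m\times(0,\infty))$ satisfy $0\le\psi(z,\rho)\le\varphi_\rho(z)$. Then the following holds for all large $j$. If $B=B_{\delta\eps_j}(y)$, $\rho>0$, and $v\in W^{1,q}(B;\R^m)$ vanishes a.e.\ in $B\cap B_{\alpha_j\rho}(y)$, then
\[
\int_B(Qf(\nabla v)-T)^+\dx\ge\eps_j^n\Big(\psi\Big(\fint_Bv\dx,\rho\Big)-\eta\Big)\,.
\]
\end{lemma}

\begin{proof}
Set $R_j:=\delta\eps_j/\alpha_j\to\infty$ and $\tilde g_j:=(g_j-\alpha_j^qT)^+$. Suppose the claim is false. By \eqref{blow-up}, along a subsequence there are $\rho_j>0$ and $\zeta_j\in W^{1,q}(B_{R_j};\R^m)$, vanishing in $B_{R_j}\cap B_{\rho_j}$ and with mean value $z_j$, such that
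\begin{equation}\label{contradiction}
0\le\int_{B_{R_j}}\tilde g_j(\nabla\zeta_j)\dx<\psi(z_j,\rho_j)-\eta\,.
\end{equation}
In particular $(z_j,\rho_j)$ lies in the support of $\psi$, and we may assume $(z_j,\rho_j)\to(z,\rho)$ with $\rho>0$.

By \eqref{growth_gj} we have $c_1|\xi|^q\le\tilde g_j(\xi)+(T+c_1)\alpha_j^q$, while $\alpha_j^qR_j^n=\delta^n$. So \eqref{contradiction} bounds $\|\nabla\zeta_j\|_{L^q(B_{R_j})}$. The Sobolev--Poincar\'e inequality in a ball, whose constant does not depend on the radius, gives
\[
\|\zeta_j-z_j\|_{L^{q^*}(B_{R_j})}\le C\|\nabla\zeta_j\|_{L^q(B_{R_j})}\le C\,.
\]
Hence, along a further subsequence, $\zeta_j\rightharpoonup\zeta$ in $W^{1,q}(B_R;\R^m)$ for every $R$. The two bounds and the constraint pass to the limit, so $\zeta\in\mathcal A(z,\rho)$.

For every $S>0$ we have $\tilde g_j\wedge S\to g\wedge S$ uniformly on $\R^{m\times n}$. Indeed, all these functions equal $S$ outside a fixed ball, and \eqref{gj_to_g} applies inside it. Since $\tilde g_j\ge0$, \eqref{contradiction} yields
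\[
\liminf_{j\to\infty}\int_{B_R}g(\nabla\zeta_j)\wedge S\dx\le\psi(z,\rho)-\eta\qquad\forall\,R,S>0\,.
\]
By Lemma \ref{l:lsc}, $\int_{B_R}g(\nabla\zeta)\dx\le\psi(z,\rho)-\eta$. Letting $R\to\infty$ and using Lemma \ref{l:phi}(i) we get $\varphi_\rho(z)\le\psi(z,\rho)-\eta$, a contradiction.
\end{proof}

\begin{lemma}[One hole, upper bound]\label{l:upper}
Let $\delta\in(0,1)$, $\eta>0$, and $u\in C_c^\infty(\R^n;\R^m)$. Then the following holds for all large $j$. For every $y\in\overline D$ and $\rho\in[\delta,1/\delta]$ there is $w\in C_c^\infty(B_{\delta\eps_j}(y);\R^m)$ such that $u+w=0$ on $\overline B_{\alpha_j\rho}(y)$ and
\begin{equation}\label{upper}
\int_{B_{\delta\eps_j}(y)}\big(Qf(\nabla u+\nabla w)-Qf(\nabla u)\big)\dx\le\eps_j^n\big(\varphi_\rho(u(y))+\eta\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise, along a subsequence there are pairs $(y_j,\rho_j)\to(y,\rho)$ for which no such $w$ exists. Let $z:=u(y)$. By Lemma \ref{l:phi}(i) there is $\zeta\in z+C_c^\infty(\R^n;\R^m)$, vanishing near $\overline B_\rho$, with $\int_{\R^n}g(\nabla\zeta)\dx<\varphi_\rho(z)+\eta$. Define $w_j$ by
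\[
w_j(y_j+\alpha_jx):=\zeta(x)-z+\chi_\rho(x)\big(z-u(y_j+\alpha_jx)\big)\,.
\]
The right-hand side is supported in a fixed ball $B_R$. For large $j$, then, $w_j$ is supported in $B_{\delta\eps_j}(y_j)$. Moreover $u+w_j=0$ on $\overline B_{\alpha_j\rho_j}(y_j)$, because $\zeta=0$ and $\chi_\rho=1$ on $\overline B_{\rho_j}$. Uniformly for $x\in B_R$ we have
\[
\alpha_j\nabla w_j(y_j+\alpha_jx)\to\nabla\zeta(x),\qquad\alpha_j\nabla u(y_j+\alpha_jx)\to0\,.
\]
By \eqref{blow-up}, \eqref{gj_to_g}, and $g(0)=0$, the integral in \eqref{upper} for $w_j$, divided by $\eps_j^n$, tends to $\int_{\R^n}g(\nabla\zeta)\dx$. Since $\varphi_{\rho_j}(u(y_j))\to\varphi_\rho(z)$, the function $w_j$ satisfies \eqref{upper} at $(y_j,\rho_j)$ for large $j$, a contradiction.
\end{proof}

\section{Stochastic building blocks}\label{s:stoch}

On $X:=D\times(0,\infty)$ we consider the weight $p(x,\rho):=1+\rho^{n-q}$ and the measures
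\[
\mu_\eps:=\eps^n\sum_{x_i\in\eps^{-1}D}\boldsymbol\delta_{(\eps x_i,\rho_i)},\qquad\mathrm d\mu:=\lambda h(\rho)\dx\dd\rho\,,
\]
where $\boldsymbol\delta$ denotes a Dirac mass. Note that $p\in L^1(\mu)$. For $\delta\in(0,1]$, let $Z_\delta(A)$ be the number of points of $\Phi\cap A$ which have another point of $\Phi$ at distance less than $\delta$.

\subsection{A law of large numbers}

\begin{proposition}\label{p:lln}
Along a deterministic subsequence of $(\eps_j)$, almost surely, the measures $\mu_j:=\mu_{\eps_j}$ and the variables $Z_\delta$ satisfy:
\begin{enumerate}[label=\rm(A\arabic*)]
\item\label{A1} $\int_X\psi\dd\mu_j\to\int_X\psi\dd\mu$ for every continuous $\psi\colon X\to\R$ such that $\psi/p$ is bounded;
\item\label{A2} $\lim_{\delta\to0^+}\limsup_{j\to\infty}\eps_j^nZ_\delta(\eps_j^{-1}D)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1: Variance estimates.} Let $A\subset\eps^{-1}D$ be a Borel set; it meets at most $C\eps^{-n}$ of the cubes $Q(a)$, $a\in\Z^n$. Let $Z$ be either $N$ or $Z_\delta$. The variable $Z(A\cap Q(a))$ is bounded by $N(Q(a))$ and is $\mathcal T(Q_3(a))$-measurable. By \ref{H1}--\ref{H3} (and the Cauchy--Schwarz inequality for nearby cubes), the covariance of the variables associated with $a$ and $b$ is at most $C(1+|a-b|)^{-\gamma}$. This is summable in $b$, since $\gamma>n$. Similarly, $\langle N(Q(a))N(Q(b))\rangle\le C$ by \ref{H2}. Summing over pairs of cubes we find
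\begin{equation}\label{variance}
\Var N(A)+\Var Z_\delta(A)+\Big\langle\sum_{x_i,x_k\in A}\frac1{1+|x_i-x_k|^\gamma}\Big\rangle\le C\eps^{-n}\,.
\end{equation}
Now let $J\subset(0,\infty)$ be a bounded Borel set, $\kappa:=\int_Jh\dd\rho$, and $S:=\#\{i\colon x_i\in A,\ \rho_i\in J\}$. By \eqref{one-point}, $\langle S\rangle=\kappa\langle N(A)\rangle$. By \eqref{two-point}, the bound on $K$, and \eqref{variance},
\[
\langle S(S-1)\rangle\le\kappa^2\big\langle N(A)(N(A)-1)\big\rangle+C|J|^2\eps^{-n}\,.
\]
Therefore
\begin{equation}\label{variance-S}
\Var S\le\kappa^2\Var N(A)+(\kappa-\kappa^2)\langle N(A)\rangle+C|J|^2\eps^{-n}\le C_J\,\eps^{-n}\,.
\end{equation}

\textit{Step 2: Convergence in mean.} By \eqref{one-point}, the mean of $\mu_\eps$ is $\mu$. We claim that
\begin{equation}\label{mean}
\int_X\psi\dd\mu_\eps\to\int_X\psi\dd\mu\quad\text{in }L^1(\PP)\qquad\text{for every Borel }\psi\in L^1(\mu)\,.
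\end{equation}
If $\psi$ is the indicator function of a bounded product set, this follows from \eqref{variance-S}. Such functions span a dense subspace of $L^1(\mu)$, and $\langle|\int_X\psi\dd\mu_\eps|\rangle\le\|\psi\|_{L^1(\mu)}$ for all $\eps$. This proves \eqref{mean}.

By \ref{H1} the measure $\langle Z_\delta(\cdot)\rangle$ is translation invariant, so \eqref{variance} gives
\begin{equation}\label{mean-Z}
\eps^nZ_\delta(\eps^{-1}D)\to\langle Z_\delta(Q)\rangle|D|\quad\text{in }L^2(\PP)\,.
\end{equation}
Since $\Phi$ is locally finite and $Z_\delta\le N$, dominated convergence shows that $\langle Z_\delta(Q)\rangle\to0$ as $\delta\to0^+$.

\textit{Step 3: Conclusion.} Let $\Theta$ consist of the constant $1$ and a countable dense subset of $C_0(X)$. By a diagonal argument, along a deterministic subsequence \eqref{mean} holds almost surely for all $\psi=\theta p$ with $\theta\in\Theta$, and \eqref{mean-Z} holds almost surely for all $\delta=1/l$ with $l\in\N$. The second fact gives \ref{A2}, as $Z_\delta$ is monotone in $\delta$. The first says that $p\mu_j\to p\mu$ weakly$^*$, with convergence of the total masses. The convergence then holds against all bounded continuous functions, which is \ref{A1}.
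\end{proof}

\emph{From now on we fix this subsequence, and a realisation $\omega$ for which \ref{A1} and \ref{A2} hold.} The rest of the proof is deterministic. We write $\F_j:=\F_{\eps_j}^\omega$ and $H_j:=H_{\eps_j}^\omega$.

\subsection{Good holes}
Let $I_j:=\{i\colon\eps_jx_i\in D\}$. By \ref{A1}, $\eps_j^n\#I_j$ is bounded. For $i\in I_j$ and $\delta\in(0,\frac12)$ we set, omitting some indices,
\[
y_i:=\eps_jx_i,\qquad r_i:=\alpha_j\rho_i,\qquad B^i:=B_{\delta\eps_j}(y_i)\,,
\]
so that $r_i^{n-q}=\eps_j^n\rho_i^{n-q}$. Let $X_\delta:=\{(x,\rho)\in X\colon\dist(x,\partial D)>\delta,\ \delta<\rho<1/\delta\}$. We call $i\in I_j$ \emph{good}, and write $i\in G_j=G_j(\delta)$, if
\begin{enumerate}[label=(\alph*)]
\item\label{a} $(y_i,\rho_i)\in X_\delta$;
\item\label{b} $|y_i-y_k|\ge2\delta\eps_j$ for all $k\in I_j\setminus\{i\}$;
\item\label{c} $B^i\cap B_{2r_k}(y_k)=\emptyset$ for all $k\in I_j\setminus\{i\}$.
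\end{enumerate}
The balls $B^i$, $i\in G_j$, are pairwise disjoint subsets of $D$. For large $j$, each of them contains its hole $\overline B_{r_i}(y_i)$.

\begin{lemma}\label{l:good}
We have $V_j:=\sum_{i\in I_j}r_i^n\to0$ as $j\to\infty$, and
\[
\beta(\delta):=\limsup_{j\to\infty}\ \eps_j^n\sum_{i\in I_j\setminus G_j(\delta)}(1+\rho_i^{n-q})\to0\quad\text{as }\delta\to0^+\,.
\]
\end{lemma}

\begin{proof}
Since $X\setminus X_\sigma$ is closed in $X$, \ref{A1} implies
\[
\tau(\sigma):=\limsup_{j\to\infty}\int_{X\setminus X_\sigma}p\dd\mu_j\le\int_{X\setminus X_\sigma}p\dd\mu\to0\quad\text{as }\sigma\to0^+\,.
\]
We separate the indices with $(y_i,\rho_i)\in X_\sigma$ from the others, and use for the latter that $\sum r_i^n\le(\sum r_i^{n-q})^{n/(n-q)}$. This gives
\[
V_j\le\Big(\frac{\alpha_j}\sigma\Big)^q\int_Xp\dd\mu_j+\Big(\int_{X\setminus X_\sigma}p\dd\mu_j\Big)^{n/(n-q)}\,.
\]
Letting $j\to\infty$ and then $\sigma\to0^+$, we get $V_j\to0$.

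At most $Z_{2\delta}(\eps_j^{-1}D)$ indices violate \ref{b}. Suppose that $i$ satisfies \ref{b} but violates \ref{c} for some $k$. Then $2\delta\eps_j\le|y_i-y_k|<\delta\eps_j+2r_k$, whence $\delta\eps_j<2r_k$ and $B^i\subset B_{6r_k}(y_k)$. These balls $B^i$ are disjoint, so by comparing volumes there are at most $6^nV_j/(\delta\eps_j)^n=o(\eps_j^{-n})$ of them. Finally, if $\delta\le\sigma$, the indices with $(y_i,\rho_i)\in X_\sigma$ satisfy \ref{a} and $\rho_i<1/\sigma$. Hence
\[
\beta(\delta)\le\tau(\sigma)+(1+\sigma^{q-n})\limsup_{j\to\infty}\eps_j^nZ_{2\delta}(\eps_j^{-1}D)\,.
\]
We let $\delta\to0^+$, using \ref{A2}, and then $\sigma\to0^+$.
\end{proof}

\section{Discrete approximation of the capacitary term}\label{s:discrete}

The next result allows us to add up the estimates of Lemma \ref{l:lower} over the good holes.

\begin{proposition}\label{p:riemann}
Let $u_j\to u$ in $L^1(D;\R^m)$, let $\psi\colon\R^m\times(0,\infty)\to\R$ be bounded and Lipschitz, and let $\delta\in(0,\frac12)$. Set $z_i:=\fint_{B^i}u_j\dx$ for $i\in G_j$. Then
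\[
\limsup_{j\to\infty}\Big|\eps_j^n\sum_{i\in G_j}\psi(z_i,\rho_i)-\int_X\psi(u(x),\rho)\dd\mu\Big|\le\|\psi\|_\infty\,\beta(\delta)\,.
\]
\end{proposition}

\begin{proof}
Let $v\in C_c^\infty(D;\R^m)$. Since the balls $B^i$ are disjoint,
\[
\eps_j^n\sum_{i\in G_j}|z_i-v(y_i)|\le\frac{\|u_j-v\|_{L^1(D)}}{\delta^n|B_1|}+\delta\eps_j\|\nabla v\|_\infty\,\eps_j^n\#I_j\,.
\]
So, in the limit, replacing $z_i$ by $v(y_i)$ in the sum causes an error of at most $C_{\psi,\delta}\|u-v\|_{L^1}$. Extending the sum to $I_j$ causes an error of at most $\|\psi\|_\infty\beta(\delta)$. By \ref{A1} the resulting sum converges to $\int_X\psi(v(x),\rho)\dd\mu$, which differs from $\int_X\psi(u(x),\rho)\dd\mu$ by at most $C_\psi\|u-v\|_{L^1}$. It remains to let $v\to u$ in $L^1(D;\R^m)$.
\end{proof}

\section{Proof of Theorem \ref{main_thm}}\label{s:proof}

In view of Proposition \ref{p:lln}, the theorem follows from Propositions \ref{p:liminf} and \ref{p:limsup} below. We note that
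\[
\int_X\varphi_\rho(u(x))\dd\mu=\langle N(Q)\rangle\int_D\varphi(u)\dx\,.
\]

\subsection{The $\Gamma$-liminf inequality}

\begin{proposition}\label{p:liminf}
If $u_j\to u$ in $L^1(D;\R^m)$, then $\liminf_{j\to\infty}\F_j(u_j)\ge\F_0(u)$.
\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that $\F_j(u_j)$ is finite and converges to a finite limit. Since $\nabla u_j=0$ a.e.\ in $H_j\cap D$ and $f(0)=0$, for every $T>0$ we have
\begin{equation}\label{split}
\F_j(u_j)=\int_Df(\nabla u_j)\dx\ge\int_DQf(\nabla u_j)\wedge T\dx+\int_D(Qf(\nabla u_j)-T)^+\dx\,.
\end{equation}
By \eqref{growth_f} it also follows that $u_j\rightharpoonup u$ in $W_0^{1,q}(D;\R^m)$.

Let $\psi$ be a Lipschitz function with compact support in $\R^m\times(0,\infty)$ such that $0\le\psi(z,\rho)\le\varphi_\rho(z)$. Let $\delta\in(0,\frac12)$ and $\eta>0$. We apply Lemma \ref{l:lower} in the disjoint balls $B^i$, $i\in G_j$, and obtain, for large $j$,
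\[
\int_D(Qf(\nabla u_j)-T)^+\dx\ge\eps_j^n\sum_{i\in G_j}\psi(z_i,\rho_i)-\eta\,\eps_j^n\#I_j\,.
\]
By Proposition \ref{p:riemann} and the arbitrariness of $\eta$,
\[
\liminf_{j\to\infty}\int_D(Qf(\nabla u_j)-T)^+\dx\ge\int_X\psi(u(x),\rho)\dd\mu-\|\psi\|_\infty\,\beta(\delta)\,.
\]
We let $\delta\to0^+$, using Lemma \ref{l:good}. Then we let $\psi(z,\rho)$ increase to $\varphi_\rho(z)$, which is possible because the latter is continuous and nonnegative. By monotone convergence and \eqref{split},
\[
\lim_{j\to\infty}\F_j(u_j)\ge\liminf_{j\to\infty}\int_DQf(\nabla u_j)\wedge T\dx+\int_X\varphi_\rho(u(x))\dd\mu\,.
\]
Taking the supremum over $T$ and applying Lemma \ref{l:lsc} to $Qf$ gives the claim.
\end{proof}

\subsection{The $\Gamma$-limsup inequality}

\begin{proposition}\label{p:limsup}
For every $u\in L^1(D;\R^m)$ we have $\F''(u):=\Gamma\text{-}\limsup_{j\to\infty}\F_j(u)\le\F_0(u)$.
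\end{proposition}

\begin{proof}
By Lemma \ref{l:phi}(ii) and \ref{H4}, $\varphi$ is continuous and $0\le\varphi(z)\le C|z|^q$. Together with \ref{F1}, this shows that $\F_0$ is strongly continuous on $W_0^{1,q}(D;\R^m)$. Since an upper $\Gamma$-limit is always lower semicontinuous, we may assume that $u\in C_c^\infty(D;\R^m)$. Fix $\delta\in(0,\frac12)$ and $\eta>0$, and let $j$ be large. In this proof $C$ does not depend on $\delta$ or $\eta$.

\smallskip

\textit{Step 1: Construction.} For $i\in G_j$ let $w_i\in C_c^\infty(B^i;\R^m)$ be given by Lemma \ref{l:upper} at $(y_i,\rho_i)$. For the remaining holes set
\[
\phi_j(x):=\max_{k\in I_j\setminus G_j}\chi_{r_k}(x-y_k),\qquad E_j:=\bigcup_{k\in I_j\setminus G_j}B_{2r_k}(y_k)\,,
\]
with $\max\emptyset:=0$. The Lipschitz function $\phi_j$ takes values in $[0,1]$, equals $1$ on these holes, and vanishes outside $E_j$. Moreover
\begin{equation}\label{cutoff}
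|E_j|\le CV_j,\qquad\int_{\R^n}|\nabla\phi_j|^q\dx\le C\sum_{k\in I_j\setminus G_j}r_k^{n-q}=C\eps_j^n\sum_{k\in I_j\setminus G_j}\rho_k^{n-q}\,.
\end{equation}
By \ref{b} and \ref{c}, the set $E_j$ and the balls $B^i$, $i\in G_j$, are pairwise disjoint. Therefore
\[
v_j:=(1-\phi_j)u+\sum_{i\in G_j}w_i
\]
equals $u+w_i$ in $B^i$, equals $(1-\phi_j)u$ in $E_j$, and equals $u$ elsewhere. In particular $v_j\in W_0^{1,q}(D;\R^m)$ and $v_j=0$ on $H_j$.

\smallskip

\textit{Step 2: Energy and convergence.} In $E_j$ we have $Qf(\nabla v_j)-Qf(\nabla u)\le C(1+|\nabla\phi_j|^q)$, by \ref{F1}. In the balls $B^i$ we use \eqref{upper}. Since $\varphi_\rho\ge0$, we obtain
\[
\int_DQf(\nabla v_j)\dx\le\int_DQf(\nabla u)\dx+\int_X\big(\varphi_\rho(u(x))+\eta\big)\dd\mu_j+C\int_{E_j}(1+|\nabla\phi_j|^q)\dx\,.
\]
By Lemma \ref{l:phi}(ii), \ref{A1} applies to the second integral on the right. With \eqref{cutoff} and Lemma \ref{l:good}, this gives
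\begin{equation}\label{energy}
\limsup_{j\to\infty}\int_DQf(\nabla v_j)\dx\le\F_0(u)+C\eta+C\beta(\delta)\,.
\end{equation}
In particular $(\nabla v_j)$ is bounded in $L^q$. By the Poincar\'e inequality in each $B^i$,
\[
\|v_j-u\|_{L^q(D)}^q\le\|u\|_\infty^q|E_j|+C\eps_j^q\|\nabla v_j-\nabla u\|_{L^q(D)}^q\to0\,.
\]

\textit{Step 3: Relaxation.} We apply \ref{F3} to $v_j$ in the open set $D\setminus H_j$, and extend the resulting function by zero to $H_j\cap D$. This gives $u_j\in W_0^{1,q}(D;\R^m)$, vanishing in $H_j\cap D$, with $\|u_j-v_j\|_{L^1(D)}\le1/j$ and
\[
\F_j(u_j)\le\int_{D\setminus H_j}Qf(\nabla v_j)\dx+\frac1j\le\int_DQf(\nabla v_j)\dx+c_1|H_j|+\frac1j\,,
\]
where we used $Qf\ge-c_1$. Now $|H_j|\le CV_j\to0$ and $u_j\to u$ in $L^1(D;\R^m)$, so \eqref{energy} yields $\F''(u)\le\F_0(u)+C\eta+C\beta(\delta)$. Letting $\eta\to0^+$ and $\delta\to0^+$ completes the proof.
\end{proof}

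\begin{remark}[Other distributions of holes]
After Proposition \ref{p:lln}, only \ref{A1} and \ref{A2} were used, and $\lambda h(\rho)\dd\rho$ could have been any measure $\nu$ on $(0,\infty)$ with $\int(1+\rho^{n-q})\dd\nu<+\infty$. Hence every configuration of balls with these two properties, random or not, leads to the capacitary term $\int_D\int_0^\infty\varphi_\rho(u)\dd\nu(\rho)\dx$.
\end{remark}

\end{document}
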